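# The optimal waiting time for curve shortening flow with radial ends to become graphical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sobnack and Topping proved that an embedded plane curve with radial ends of opening angle $\beta$, whose swept area lies in $[-A_-,A_+]$, becomes a graph under curve shortening flow after time $2(A_++A_-)/\beta$. We show that the worst-case time is in fact
$$\frac{\sqrt2}{\pi}\,\frac{A_-}{\sqrt\beta}+O(A_++A_-),$$
uniformly in $\beta$. The main new tool is a pointwise lower bound for the support function, with optimal constant. We also prove a bound that involves no swept area: a curve that is radial outside the disc of radius $R$ about the origin is a graph after time $CR^2$, with $C$ universal.

## 1. Results

Identify $\mathbb R^2$ with $\mathbb C$. Fix $\beta\in(0,\pi]$ and put $\alpha=(\pi-\beta)/2$. A *$\beta$-curve* is a smooth proper embedding $\gamma_0:\mathbb R\to\mathbb C$ that comes in along the ray $\{\arg z=\pi-\alpha\}$ for $u\ll0$ and leaves along the ray $\{\arg z=\alpha\}$ for $u\gg0$. By work of Polden, Huisken and Chou–Zhu [Po, Hu, CZ] (see [ST, §1]), it has a unique uniformly proper evolution by embedded curves,
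$$\gamma:\mathbb R\times[0,\infty)\to\mathbb C,\qquad \gamma_t=\gamma_{ss}.$$

Write $T=\gamma_s=e^{i\psi}$, where the continuous angle $\psi$ is normalised by $\psi(\pm\infty,t)=\pm\alpha$. The *support function* and the *swept area* are
$$D=\langle\gamma,iT\rangle,\qquad S(v,w,t)=\frac12\int_v^wD\,ds .$$
Clockwise motion about the origin counts positively. Our standing hypothesis is
$$-A_-\le S(v,w,0)\le A_+\quad\text{for all }v\le w, \tag{1}$$
where $A_\pm\ge0$ and $A:=\max\{A_-,A_+\}>0$. In the notation of [ST], $\mathcal A_\pm=\pm A_\pm$.

Suppose that $|\psi(\cdot,t)|\le\alpha+\varepsilon$ with $\varepsilon<\beta/2$. Then $\gamma(\cdot,t)$ is a graph over the $x$-axis with slope at most $\tan(\alpha+\varepsilon)$ in absolute value. It also crosses each line with direction in $(\alpha+\varepsilon,\pi-\alpha-\varepsilon)$ exactly once and transversally, so it is a polar graph in the corresponding double sector. We therefore state our estimates in terms of $\psi$.

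### Previous work

Sobnack and Topping [ST, Theorem 1.5] used their Harnack inequality, recalled in (F3) below, to prove
$$|\psi|\le\alpha+\frac{A_++A_-}{t},\qquad\text{so that $\gamma(\cdot,t)$ is a graph for }t>\frac{2(A_++A_-)}{\beta}. \tag{2}$$
To my knowledge this is the best known bound. The related delayed regularity estimates of [ST2, So] concern flows that are graphs from the start. Lauer [La] bounds the length of an evolving closed curve independently of its initial length.

### New results

**Theorem 1.** *Assume (1).*

*(i) For every $\beta\in(0,\pi]$ and $t>2A/\pi$, we have $|\psi|\le\alpha+A/t$.*

*(ii) For $\beta\le\frac12$ and $t>2A$,*
$$|\psi|\le\alpha+\frac1{t-2A}\left(\frac{A_-\sqrt\beta}{\sqrt2\,\pi}+\frac23A\beta\right).$$

*Consequently, for every $\beta\in(0,\pi]$, the curve $\gamma(\cdot,t)$ is a graph whenever*
$$t>\min\left\{\frac{2A}\beta,\ \frac{\sqrt2}{\pi}\frac{A_-}{\sqrt\beta}+4A\right\}.$$

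Let $t_*(\beta,A_-,A_+)$ be the supremum of the times at which the flow of some $\beta$-curve satisfying (1) is not a graph over the $x$-axis.

**Theorem 2.** *There is a universal constant $C$ such that, for all $\beta,A_-,A_+$,*
$$\max\left\{\frac A{2\pi},\ \frac{\sqrt2}{\pi}\frac{A_-}{\sqrt\beta}-CA_-\right\}\le t_*\le\frac{\sqrt2}{\pi}\frac{A_-}{\sqrt\beta}+4A .$$
*In particular, $t_*$ is comparable to $A_++A_-/\sqrt\beta$, with universal constants.*

Thus the time in (2) is not of optimal order as $\beta\to0$. Anticlockwise swept area costs a factor $\beta^{-1/2}$ rather than $\beta^{-1}$, with exact leading constant $\sqrt2/\pi$. Clockwise swept area costs only a bounded factor. We do not determine the $O(A)$ term, so the exact value of $t_*$ for a fixed $\beta$ remains open.

The gain comes from the following pointwise inequality.

**Theorem 3.** *Assume (1) and $\beta<\pi$, and put $t_0=\max\{A,\,A_-/(\pi-\beta)\}$. For $t>t_0$,*
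$$D\ge-\frac{A_-}{\sqrt{\pi t}}\cdot\frac{t}{t-t_0}.$$

A curve can have arbitrarily large swept area by spiralling inside a fixed disc. Our last result shows that the graphical time nevertheless stays bounded.

**Theorem 4.** *There is a universal constant $C$ with the following property. If a $\beta$-curve coincides with its two rays in $\{|z|\ge R\}$, then its flow is a graph for all $t\ge CR^2$.*

Every $\beta$-curve satisfies this hypothesis for some $R$. The constant depends neither on the swept area nor on $\beta$.

The two-point arguments in §§4 and 7 follow the method of Kruzhkov, as developed by Andrews–Clutterbuck [AC], and of Huisken [Hu]. The lifted chord angle in §7 comes from Hopf's proof of the Umlaufsatz, which is also used in [ST, §4].

## 2. Preliminaries

We use four facts from [ST].

**(F1)** [ST, Lemmas 3.1 and A.1]. On compact time intervals, the ends of $\gamma(\cdot,t)$ are graphs over the two rays. The graph functions and all their derivatives decay exponentially, uniformly in time. The functions $\psi$ and $S$ extend continuously to the parameter values $\pm\infty$.

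**(F2)** [ST, Lemmas 2.1 and 2.2]. With spatial derivatives taken in arclength,
$$\psi_t=\psi_{ss},\qquad S_t=S_{vv}+S_{ww}+\psi(w)-\psi(v).$$

**(F3)** (Harnack inequality [ST, Theorem 1.7].) Put $a(u,t)=S(-\infty,u,t)$ and $h=a-t\psi$. Then, at every time,
$$-A_-\le h(w)-h(v)\le A_+\qquad(-\infty\le v\le w\le\infty).$$
The function $h$ goes back to Neves [Ne].

**(F4)** ([ST, §1], [ST2, §3].) Let $\beta<\pi$ and let $W$ be the open wedge of angle $\beta$ between the rays. The flow of $\partial W$ is asymptotic to the rays and bounds open convex sets $W_t\subset W$. The set $W\setminus W_t$ has area $(\pi-\beta)t$.

We also use the standard avoidance principle, for solutions and for strict barriers. In each application the two curves stay apart near infinity by (F1). We write $U_t$ for the component of the complement of $\gamma(\cdot,t)$ lying to its left. If the curve is a graph, $U_t$ is the region above it.

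Where $\gamma\ne0$, write $\gamma=re^{i\theta}$ and $\omega=\theta-\psi$. Then
$$D=r\sin\omega,\qquad r_s=\cos\omega,\qquad r\theta_s=-\sin\omega .$$
The function $r^2+2t$ solves the heat equation along the flow, so
$$(\partial_t-\partial_s^2)\,r=-\frac{\sin^2\omega}{r}. \tag{3}$$
For $t>0$ put
$$\rho=\frac{r^2}2,\qquad k=\frac t{\rho+t},\qquad \eta=\theta-\frac at=\omega-\frac ht .$$
At a fixed time these satisfy
$$\eta_s=-\Big(\frac1r+\frac r{2t}\Big)\sin\omega,\qquad d\theta=k\,d\eta,\qquad da=-t(1-k)\,d\eta. \tag{4}$$

"By symmetry" will refer to replacing $\gamma(u)$ by $-\overline{\gamma(-u)}$. This preserves (1), exchanges the ends, and replaces $\psi,\theta,\omega$ by $-\psi,\pi-\theta,\pi-\omega$.

Finally, we recall the second mean value theorem. Let $\eta$ be continuous and $q\ge0$ be continuous and monotone on $[v,w]$, where $w=\infty$ is allowed. Then for some $\xi\in[v,w]$,
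$$\int_v^wq\,d\eta=\begin{cases}q(w)\,(\eta(w)-\eta(\xi))&\text{if $q$ is nondecreasing,}\\ q(v)\,(\eta(\xi)-\eta(v))&\text{if $q$ is nonincreasing.}\end{cases} \tag{5}$$

## 3. The shape of the curve at a fixed time

Call a parameter $u$ *outgoing* if $\gamma(u)\in[0,\infty)\,T(u)$ or $u=\infty$. Call it *incoming* if $\gamma(u)\in(-\infty,0]\,T(u)$ or $u=-\infty$. Let $u_+=u_+(t)$ be the first outgoing parameter and $u_-=u_-(t)$ the last incoming one. By (F1), $u_+>-\infty$ and $u_-<\infty$.

**Lemma 5.** *Let $t>2A/\pi$.*

*(a) On $(u_+,\infty)$ we have $\gamma\neq0$, and $\omega$ can be chosen so that it tends to $0$ at both endpoints and*
$$-A_-/t\le\omega\le A_+/t .$$
*In particular, $r$ is strictly increasing there. The symmetric statement holds on $(-\infty,u_-)$. Moreover $u_-\le u_+$, and $D\neq0$ on $(u_-,u_+)$.*

*(b) If $u_+\le v\le w\le\infty$, then*
$$S(v,w)\ge-A_-\qquad\text{and}\qquad a(v)-\alpha t\in h([u_+,\infty]).$$
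*If $v\le u_-$, then $a(v)+\alpha t\in h([-\infty,u_-])$.*

*(c) Suppose also that $(\pi-\beta)t>A_-$. Then $u_-<u_+$ and the curve misses the origin. There is a global continuous choice of $\theta$, compatible with (a), for which $0<\omega<\pi$ on $(u_-,u_+)$, $\theta(\infty)=\alpha$ and $\theta(-\infty)=\alpha+\beta$.*

*Proof.* (a) Suppose $u_+<\infty$. Choose $\theta$ just after $u_+$ so that $\omega\to0$ as $u\downarrow u_+$. This is also possible when $\gamma(u_+)=0$. Let $(u_+,u')$ be the maximal interval on which $r>0$ and $|\omega|<\pi/2$.

Take $w$ in this interval with $\omega(w)\ne0$, and let $v\in[u_+,w)$ be the last zero of $\omega$ before $w$. Then
$$\omega(w)=\eta(w)-\eta(v)+\frac{h(w)-h(v)}t .$$
By (4), $\eta(w)-\eta(v)$ has the sign opposite to $\omega(w)$. Hence (F3) gives $-A_-/t\le\omega(w)\le A_+/t$. Since $A/t<\pi/2$ and $r$ is increasing on the interval, $u'=\infty$. At infinity $\omega$ tends to a multiple of $2\pi$, which must be $0$.

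The statement on $(-\infty,u_-)$ follows by symmetry. No parameter after $u_+$ is incoming, so $u_-\le u_+$. Every zero of $D$ is incoming or outgoing, so there is none in $(u_-,u_+)$.

(b) Let $J=[u_+,\infty]$. At the endpoints of $J$, and at the critical points of $\eta$ in $J$, we have $\omega=0$ and so $t\eta=-h$. Considering the maximum and minimum of $\eta$ gives
$$-t\,\eta(J)\subset h(J).$$
Similarly, a positive maximum of $\eta(w)-\eta(v)$ over $v\le w$ in $J$ is attained at two such points. By (F3),
$$t(\eta(w)-\eta(v))\le A_-\qquad(v\le w\text{ in }J).$$
The function $1-k\in[0,1]$ increases to $1$ on $J$. By (4) and (5), for some $\xi\in[v,w]$,
$$S(v,w)=-t\,(1-k(w))\,(\eta(w)-\eta(\xi))\ge-A_-.$$
Now take $w=\infty$ and use $-t\eta(\infty)=h(\infty)=a(\infty)-\alpha t$. The identity becomes $a(v)-\alpha t=-t\eta(\xi)\in h(J)$. The last assertion follows by symmetry.

(c) By (b) and (F3), $a(u_+)-a(u_-)\ge2\alpha t-A_->0$. Hence $u_-<u_+$ and $D>0$ between them. A zero of $\gamma$ would be both incoming and outgoing, which is now impossible. Normalise $\theta(\infty)=\alpha$. Then $\omega(u_+)=0$, so $\omega\in(0,\pi)$ on $(u_-,u_+)$ and $\omega(u_-)=\pi$. By (a), $\omega(-\infty)=\pi$. Thus $\theta(-\infty)=\pi-\alpha=\alpha+\beta$. ∎

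**Proof of Theorem 1(i).** The function $a$ is monotone on $[u_-,u_+]$. Lemma 5(b) therefore gives
$$\min h-\alpha t\le a\le\max h+\alpha t$$
everywhere. Since $t\psi=a-h$ and $\max h-\min h\le A$, the claim follows. ∎

When the wedge is narrow, the whole curve moves far from the origin.

**Lemma 6.** *Let $\beta\le\frac12$ and $t>2A$. Then $\rho_0:=\min\rho(\cdot,t)$ satisfies*
$$\beta\,(\rho_0+3t)\ge\pi t-2A_- .$$

*Proof.* Lemma 5(c) applies. Let the minimum be attained at $u_0$. Then $\cos\omega(u_0)=0$, so $u_0\in(u_-,u_+)$ and $\omega(u_0)=\pi/2$. Put
$$\varphi=\frac\pi2-\frac{A_-}t,\qquad \zeta=\eta-\eta(u_0)+\varphi .$$
On $[u_0,\infty]$ we have $\omega<\pi$, and (F3) gives
$$\zeta\le\omega\le\zeta+\frac{A_-+A_+}{t}<\zeta+1. \tag{6}$$
Wherever $\zeta>0$, it follows that $\omega\in(0,\pi)$ and hence $\zeta_s<0$. Also $\zeta(\infty)\le0$. So there is $u_1\in(u_0,\infty]$ such that $\zeta$ decreases strictly from $\varphi$ to $0$ on $[u_0,u_1]$, and $\zeta\le0$ afterwards.

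On $[u_0,u_1)$, use $\zeta$ as the parameter. By (4) and (6),
$$-\frac{d\rho}{d\zeta}=2t(1-k)\cot\omega\le2t\cot\zeta\le\frac{2t}\zeta .$$
Thus $\rho\le\rho_0+2t\log(\varphi/\zeta)$. The mean of $\log(\varphi/\zeta)$ over $(0,\varphi)$ is $1$, so Jensen's inequality gives
$$\theta(u_0)-\theta(u_1)=\int_0^\varphi\frac{t\,d\zeta}{\rho+t}\ge\frac{t\varphi}{\rho_0+3t}.$$
After $u_1$ we have $|\omega|<1$ by (6) and Lemma 5, so $k$ is decreasing there. By (5),
$$\theta(\infty)-\theta(u_1)=k(u_1)\,\zeta(\xi)\le0 .$$
Hence $\theta(u_0)-\theta(\infty)\ge t\varphi/(\rho_0+3t)$. By symmetry the same bound holds for $\theta(-\infty)-\theta(u_0)$. These two differences add up to $\beta$. ∎

## 4. Proof of Theorem 3

We prove that for $t>t_0$,
$$-r\tan\omega\le\frac{A_-\sqrt t}{\sqrt\pi\,(t-t_0)}\qquad\text{on }(u_+,\infty). \tag{7}$$
This implies the theorem on $(u_+,\infty)$, and by symmetry on $(-\infty,u_-)$. Elsewhere $D\ge0$ by Lemma 5(c). If $A_-=0$, then (7) is contained in Lemma 5(a), so assume $A_->0$.

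Fix $t_0<t_1<t_2$. For $d\ge0$ and $t>t_1$ put
$$\tau(t)=\frac{(t-t_1)^2}t,\qquad F(d,t)=A_-\operatorname{erf}\Big(\frac d{4\sqrt\tau}\Big).$$
Then $F_d>0$, $F_{dd}\le0$ and $F_t=4\tau'F_{dd}$. Moreover,
$$\tau'=1-t_1^2/t^2\le\cos^2(A_-/t). \tag{8}$$
For $\varepsilon>0$, consider
$$Z(v,w,t)=-S(v,w,t)-F\big(r(w,t)-r(v,t),\,t\big)-\varepsilon t$$
on the set where $t_1<t\le t_2$ and $u_+(t)\le v\le w<\infty$. We claim that $Z\le0$. Suppose instead that $\sup Z>0$.

**Step 1: the supremum is attained at a spatially interior point.** Take a maximising sequence converging to some $(v,w,t)\in[-\infty,\infty]^2\times[t_1,t_2]$. By (F1), $u_+$ is bounded below on $[t_1,t_2]$. Being outgoing is a closed condition, so $v\ge u_+(t)$. Since $S$ is continuous and vanishes on the diagonal, $v<w$.

By Lemma 5(a), the first argument of $F$ has a limit in $(0,\infty]$ along the sequence. If $w=\infty$ or $t=t_1$, then $F\to A_-$. As $-S\le A_-$ by Lemma 5(b), this contradicts $\sup Z>0$. So the maximum is attained, with $v<w<\infty$ and $t>t_1$.

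Put $d=r(w)-r(v)$ and $p=F_d(d,t)>0$. We are allowed to increase $v$, so
$$0\ge Z_v=\tfrac12r\sin\omega+p\cos\omega\qquad\text{at }v .$$
Thus $D<0<\langle\gamma,T\rangle$ at $(v,t)$. These inequalities persist at nearby $(v',t')$, and by Lemma 5(a) and (c) they force $v'>u_+(t')$. So $v$ and $w$ can be varied freely, and $t$ can be decreased. In particular $Z_v=Z_w=0$, that is,
$$\tan\omega(v)=-\frac{2p}{r(v)},\qquad\tan\omega(w)=-\frac{2p}{r(w)}. \tag{9}$$

**Step 2: $\psi(w)\ge\psi(v)$.** For $u\in[v,w]$, the inequality $Z(u,w,t)\le Z(v,w,t)$ and the concavity of $F$ give
$$-S(v,u)\ge F(d,t)-F(r(w)-r(u),t)\ge p\,(r(u)-r(v)).$$
So $g(u):=-S(v,u)-p(r(u)-r(v))$ is nonnegative, and $g(v)=0$. We have
$$d\theta=-\frac{da}{\rho}=\frac{dg+p\,dr}{\rho}.$$
Since $\rho$ is increasing, integration by parts yields
$$\theta(w)-\theta(v)=\frac{g(w)}{\rho(w)}+\int_v^w\frac{g}{\rho^2}\,d\rho+\frac{2p}{r(v)}-\frac{2p}{r(w)}\ \ge\ \frac{2p}{r(v)}-\frac{2p}{r(w)} .$$
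On the other hand, by (9),
$$\omega(w)-\omega(v)=\arctan\frac{2p}{r(v)}-\arctan\frac{2p}{r(w)}\ \le\ \frac{2p}{r(v)}-\frac{2p}{r(w)}.$$
Subtracting gives $\psi(w)\ge\psi(v)$.

**Step 3: the contradiction.** Take spatial derivatives in arclength and note that $S_{vw}=0$. At the maximum, (F2) and (3) give
$$\begin{aligned}0\le\big(\partial_t-(\partial_v-\partial_w)^2\big)Z={}&-\big[\psi(w)-\psi(v)\big]-p\left[\frac{\sin^2\omega(v)}{r(v)}-\frac{\sin^2\omega(w)}{r(w)}\right]\\&+\Big[(\cos\omega(v)+\cos\omega(w))^2-4\tau'\Big]F_{dd}-\varepsilon .\end{aligned}$$
The first bracket is nonnegative by Step 2. The second is nonnegative by (9), because $r(v)<r(w)$. The third is nonnegative by (8), because $\omega(v),\omega(w)\in[-A_-/t,0)$. The right side is therefore at most $-\varepsilon$, a contradiction.

Hence $Z\le0$. Letting $\varepsilon\to0$ gives $-S(v,w,t)\le F(r(w)-r(v),t)$. Differentiating in $w$ at $w=v$, we obtain
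$$-\tfrac12r\sin\omega\le\frac{A_-}{2\sqrt{\pi\tau}}\cos\omega .$$
Letting $t_1\downarrow t_0$ proves (7). ∎

## 5. Completion of the proof of Theorem 1

Let $\beta\le\frac12$ and $t>2A$, so that $t_0=A$. By symmetry it suffices to bound $\psi(v)$ from above. If $v\le u_-$, Lemma 5(b) gives $\psi(v)\le-\alpha+A/t<\alpha$.

Now let $u_-<v<\infty$. Put $v'=\max\{v,u_+\}$ and $k_0=t/(\rho_0+t)$, and let $w$ minimise $\eta$ on $[v',\infty]$. On $[v,v']$ the function $\eta$ is decreasing, and on $[v',\infty]$ the function $k$ is decreasing. Using (5) on the second interval, we get
$$\theta(v)-\alpha=-\int_v^\infty k\,d\eta\le k_0\,(\eta(v)-\eta(w)).$$
Either $w=v$ or $\omega(w)=0$. In the second case, (F3) gives $\eta(v)-\eta(w)\le\omega(v)+A_+/t$. So in both cases
$$\theta(v)-\alpha\le\max\{\omega(v),0\}+\frac{k_0A_+}t.$$
Subtract $\omega(v)$, and apply (7) if $\omega(v)<0$. Since $(t-A)^2/t\ge t-2A$, the result is
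$$\psi(v)-\alpha\le\frac{A_+}{\rho_0+t}+\frac{A_-}{\sqrt{2\pi\rho_0\,(t-2A)}}. \tag{10}$$
Lemma 6 and $\beta\le\frac12$ imply
$$\beta(\rho_0+t)\ge2(t-2A),\qquad\beta\rho_0\ge\pi(1-\beta)(t-2A).$$
Also $(1-\beta)^{-1/2}\le1+\beta$. Hence (10) gives
$$(t-2A)(\psi(v)-\alpha)\le\frac{A_+\beta}2+\frac{A_-\sqrt\beta\,(1+\beta)}{\sqrt2\,\pi}\le\frac{A_-\sqrt\beta}{\sqrt2\,\pi}+\Big(\frac12+\frac1{2\pi}\Big)A\beta .$$
As $\frac12+\frac1{2\pi}<\frac23$, this proves (ii).

Part (i) shows that the curve is a graph for $t>2A/\beta$, and $2A/\beta\le4A$ when $\beta\ge\frac12$. When $\beta\le\frac12$, part (ii) shows that it is a graph for
$$t>\frac{\sqrt2}\pi\frac{A_-}{\sqrt\beta}+\frac{10}3A.$$
This proves the last assertion of Theorem 1, and the upper bound in Theorem 2. ∎

## 6. The lower bounds in Theorem 2

### 6.1. A small step in one ray

We show that $t_*\ge\frac{\sqrt2}\pi A_-/\sqrt\beta-CA_-$. By enlarging $C$, it suffices to treat small $\beta$. The example has a step in one ray, placed just beyond the point that the tip of $W_t$ reaches at time $1$.

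Rotate so that the outgoing ray is the positive $x$-axis and the incoming ray has argument $\beta$. The former upward direction is now $e^{i\beta/2}$. Put
$$\delta=\beta^{1/4},\qquad R=\sqrt{2\pi/\beta}+N,\qquad\lambda=\sqrt\pi+N\sqrt\beta ,$$
where $N$ is a large universal constant. The constants in the $O(\cdot)$ terms below are independent of $N$, once $\beta$ is small in terms of $N$.

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[1,\infty)$. Set
$$f_0(x)=-\lambda\beta\,\frac xR\,\chi\Big(\frac{x-R}\delta\Big).$$
Let $\gamma_0$ come in along the incoming ray, pass anticlockwise around the origin inside the disc of radius $\beta^3$, and then follow the graph of $f_0$ over $x>0$. We choose it smooth and embedded, with nondecreasing polar angle. Then $W\subset U_0$, and for all $v\le w$,
$$0\le-S(v,w,0)\le\pi\beta^6+\frac12\int_0^\infty x^2\Big(\frac{f_0}x\Big)'dx=\frac{\pi}{\sqrt2}\sqrt\beta\,\big(1+O(N\sqrt\beta)\big). \tag{11}$$
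We show that $\gamma(\cdot,1)$ is not a graph in the original coordinates. Parabolic rescaling and (11) then give the claimed bound.

**The linear solution.** Let $f$ be the heat-kernel solution of $f_t=f_{xx}$ on $\mathbb R$ with initial value $f_0$. For $t\in[0,1]$ we have
$$f_x=O(\beta/\delta),\qquad f_{xx}=O(\beta/\delta^2),\qquad f=O(\beta)\ \text{ on }\{x\ge0\}.$$
In particular $f_{xx}f_x^2=O(\beta^2)$.

Up to a uniform error $O(\beta/R)$, the function $f_0'$ is a nonnegative function supported in $[R-\delta,R+\delta]$ with integral $\lambda\beta(1+O(\delta/R))$. Convolving with the heat kernel gives
$$f_x(x,1)=\frac{\lambda\beta}{\sqrt{4\pi}}+O(\beta^{3/2})=\frac\beta2+\Big(\frac N{\sqrt{4\pi}}+O(1)\Big)\beta^{3/2}\qquad(|x-R|\le\delta). \tag{12}$$

**Barriers.** For $t\in[0,1]$ put
$$\xi(t)=R-1-\frac{2(1-t)}\delta,\qquad E(x,t)=\frac{\beta R}2\,e^{-(x-\xi(t))/\delta}.$$
With $M$ a large universal constant, define
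$$g_-=f-M\beta^2(1+t)\quad(x\in\mathbb R),\qquad g_+=f+M\beta^2(1+t)+E\quad(x\ge\xi(t)).$$
The graphical curve shortening operator is
$$\mathcal Pg=g_t-\frac{g_{xx}}{1+g_x^2}=g_t-g_{xx}+\frac{g_{xx}\,g_x^2}{1+g_x^2}.$$
We have $E_t-E_{xx}=E/\delta^2$ and $E_{xx}\ge0$, and $E=O(\sqrt\beta)$ on $\{x\ge\xi(t)\}$. Therefore
$$\mathcal Pg_-\le-M\beta^2+O(\beta^2)<0,\qquad \mathcal Pg_+\ge M\beta^2+\frac E{\delta^2}-2|f_{xx}|\Big(f_x^2+\frac{E^2}{\delta^2}\Big)>0 .$$
Initially $\overline{U_0}$ lies strictly above the graph of $g_-$. By avoidance, $U_1$ lies above the graph of $g_-(\cdot,1)$.

The graph of $g_+(\cdot,0)$ lies in $U_0$. To apply avoidance to it, we must check that its left endpoint stays in $U_t$. Comparison with small translates of $\partial W_t$ along the bisector gives $W_t\subset U_t$, so it suffices to show that the endpoint lies in $W_t$.

A half-plane whose boundary passes through $(x,y)\in W$ meets $W$ in area at least $2y(x-y\cot\beta)$. The minimum is attained by the triangle whose third side has midpoint $(x,y)$. By (F4) and convexity, $(x,y)\in W_t$ whenever this quantity exceeds $\pi t$.

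At the left endpoint, $x=\xi(t)$ and $y=\beta R/2+O(\beta)$. This point lies in $W$, and for large $N$ and small $\beta$,
$$2y(x-y\cot\beta)=\frac{\beta R^2}2-\frac{2\beta R}{\delta}(1-t)+O(\sqrt\beta)\ \ge\ \pi t+\big(N\sqrt{2\pi}+O(1)\big)\sqrt\beta>\pi t .$$
Here we used $2\beta R/\delta\le\pi$. Hence the graph of $g_+(\cdot,1)$ lies in $U_1$.

**Conclusion.** We have $E(R-\delta,1)=O(\beta^2)$. By (12), for large $N$,
$$g_-(R+\delta,1)-g_+(R-\delta,1)=2\delta\left[\frac\beta2+\Big(\frac N{\sqrt{4\pi}}+O(1)\Big)\beta^{3/2}\right]>2\delta\tan\frac\beta2 .$$
Start at the point $(R-\delta,\,g_+(R-\delta,1))\in U_1$ and move in the direction $e^{i\beta/2}$. We reach a point below the graph of $g_-$, so we leave $U_1$. This is impossible if $U_1$ is the region above a graph in the original coordinates. ∎

### 6.2. A long finger

Return to the original coordinates, and let $0<t<A/(2\pi)$. We construct a flow that is not a graph at time $t$.

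If $A=A_+$, put $\theta_0=\frac\pi2-\frac\beta4$ and $\theta_1=\frac\pi2-\frac{3\beta}8$. Otherwise put $\theta_0=-\frac\pi4$ and $\theta_1=-\frac\pi8$. Let $\Sigma$ be a circular sector with vertex $0$, axis of argument $\theta_0$, large radius $R$, and fixed area in $(2\pi t,A)$.

Let $\gamma_0$ follow the incoming ray, then $\partial\Sigma$, then the outgoing ray. Join these pieces by tiny arcs around the origin and round the corners, keeping the polar angle monotone. It runs clockwise in the first case and anticlockwise in the second. Then (1) holds. The finger $\Sigma$ lies outside $U_0$ in the first case and inside $U_0$ in the second.

The finger contains a smooth closed convex curve enclosing area greater than $2\pi t$. We can take this curve in $\{|z|\ge cR\}$, with $c>0$ independent of $R$. By [GH], its flow survives beyond time $t$. By avoidance, there is a point $p\in\Sigma$ with $|p|\ge cR$ that lies on the same side of $\gamma(\cdot,t)$ as of $\gamma_0$.

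Let $p'$ be the point of argument $\theta_1$ on the vertical line through $p$. It lies on the other side of $\gamma_0$, at distance at least $c'R$ from $\gamma_0$. For large $R$, comparison with a shrinking circle shows that it has not changed sides by time $t$.

In both cases the lower of the points $p,p'$ lies in $U_t$ and the upper one does not. So $\gamma(\cdot,t)$ is not a graph. Hence $t_*\ge A/(2\pi)$, and Theorem 2 is proved. ∎

It also follows that the constant $1/\sqrt\pi$ in Theorem 3 is optimal. A smaller constant, inserted in §5, would give a leading coefficient below $\sqrt2/\pi$ as $\beta\to0$.

## 7. Proof of Theorem 4

By scaling, take $R=1$. We first bound $\psi$ independently of the swept area.

**Proposition 7.** *For $t>2$ we have $|\psi|\le\alpha+4\,(t/2-1)^{-1/4}$.*

*Proof.* For $v<w$ write
$$c=\tfrac12\big(\gamma(w,t)-\gamma(v,t)\big)=\ell e^{i\sigma},\qquad\ell>0 .$$
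The curves are embedded and $\{v\le w\}\times[0,\infty)$ is simply connected. So $\sigma$ can be chosen continuous on this set, with $\sigma(u,u,t)=\psi(u,t)$.

*Initial values.* We claim that at $t=0$,
$$|\sigma|\le\alpha+1/\ell\qquad\text{whenever }\ell>1. \tag{13}$$
Such a chord has an endpoint outside the closed unit disc. By symmetry we may assume that $\gamma_0(w)$ lies on the outgoing ray, with $|\gamma_0(w)|>1$. Let $v$ decrease from $w$.

While $\gamma_0(v)$ lies on the outgoing ray or in the disc, we have $\langle c,e^{i\alpha}\rangle>0$ and $|\langle c,ie^{i\alpha}\rangle|\le\frac12$. So $|\sigma-\alpha|<\pi/2$, and $|\sigma-\alpha|\le\arcsin\frac1{2\ell}\le1/\ell$ if $\ell>1$. After that, $c$ is a positive combination of $e^{i\alpha}$ and $e^{-i\alpha}$, so $|\sigma|\le\alpha$ by continuity. This proves (13).

*Behaviour at infinity.* Fix $t_2$ and a small $\varepsilon'>0$, and consider $t\le t_2$. Choose $N$ so that $|\psi(u,t)\mp\alpha|<\varepsilon'$ for $\pm u\ge N$. The arcs $\gamma([-N,N],t)$ stay in a fixed disc. So for all large $w$ and all $v\in[-N,w)$, the vector $c$ lies in the convex cone $\{|\arg z|<\alpha+2\varepsilon'\}$.

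For $v<-N$ the vector $\gamma(-N)-\gamma(v)$ lies in the same cone, and hence so does $c$. By continuity from $v=w$, we get $|\sigma|<\alpha+2\varepsilon'$ for all large $w$ and all $v<w$. By symmetry the same holds whenever $v$ is sufficiently negative.

*The barrier.* Put $Q=\ell^2+t/2-1$. For $\varepsilon>0$, define on $\{\ell>0,\ Q>0\}$
$$\Theta(\ell,t)=4Q^{-1/4}+\varepsilon\Big(1+t+\frac1\ell\Big),\qquad\Phi=\sigma-\alpha-\Theta .$$
We claim that $\Phi<0$. This holds at $t=0$ by (13), and near infinity by the preceding step. Also $\Theta\to\infty$ as $\ell\to0$ or $Q\to0$. So if the claim fails, $\Phi$ first reaches $0$ at an interior point with $t>0$.

Near this point, regard $\Phi$ as a function of $(c,t)\in\mathbb C\times\mathbb R$. Its gradient in $c$ is nonzero. By the first-derivative conditions, this gradient is orthogonal to both $T(v)$ and $e:=T(w)$. Hence $T(v)=\pm e$.

Move the two points along the curve at unit speed, so that $\gamma(w)$ has initial velocity $e$ and $\gamma(v)$ has initial velocity $-e$. Then
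$$c'=e,\qquad c''=\tfrac12(\gamma_{ss}(w)-\gamma_{ss}(v))=c_t.$$
The time derivative of $\Phi(c,t)$ is nonnegative, and its second derivative along this variation is nonpositive. Subtracting gives $\Phi_t-\nabla^2\Phi(e,e)\ge0$.

The vector $e$ is tangent to the polar graph $\sigma=\alpha+\Theta(\ell,t)$. In polar coordinates the last inequality therefore reads
$$0\le-\Theta_t+\frac{\Theta_\ell}\ell+\mu\Big(\Theta_{\ell\ell}+\frac{\Theta_\ell}\ell\Big),\qquad\mu=\frac1{1+\ell^2\Theta_\ell^2}.$$
With $X=\ell^2/Q$, the right side equals
$$Q^{-5/4}\Big[-\frac32+\mu\,(5X-4)\Big]-\varepsilon-\frac{\varepsilon(1-\mu)}{\ell^3}. \tag{14}$$
If $X\le\frac{11}{10}$, the bracket is nonpositive. If $X>\frac{11}{10}$, then $Q\ge\ell^2-1$ forces $Q<10$. Since $|\ell\Theta_\ell|\ge2XQ^{-1/4}$, we then have
$$\mu\,(5X-4)\le\frac{\sqrt Q}4\cdot\frac{5X-4}{X^2}\le\frac{\sqrt{10}}4\cdot\frac{25}{16}<\frac32 .$$
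So (14) is negative in both cases, a contradiction.

Thus $\Phi<0$. Letting $\varepsilon\to0$ and then $w\downarrow v$ gives the upper bound for $\psi$. The lower bound follows by symmetry. ∎

Proposition 7 proves Theorem 4 for $\beta\ge\frac1{100}$. For narrower wedges we use a different estimate.

**Lemma 8.** *At all points with $r\ge2$, we have $|\psi|\le\alpha+2\pi e^{t+2-r}$.*

*Proof.* For $b>1$, the function $r^2+2t-b$ solves the heat equation along the flow. It is positive near both ends and has exactly two zeros at $t=0$. By the Sturmian theorem [An], its number of zeros does not increase. So at each time, $r$ takes each value greater than $1$ at most twice.

It follows that if $r(u)>1$, then $r$ is nondecreasing on $[u,\infty)$ or nonincreasing on $(-\infty,u]$. Otherwise the maximum of $r$ on some compact interval containing $u$ would exceed both endpoint values. Since $r\to\infty$ at both ends, values slightly below that maximum would be taken at least four times.

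By symmetry, suppose that $r$ is nondecreasing on $[u,\infty)$, and normalise $\theta(\infty)=\alpha$. Then $\cos\omega\ge0$ on $[u,\infty)$, so $|\omega|\le\pi/2$ there. By the maximum principle, the flow stays in $\{y\ge-1\}$. This arc, on which $r>1$, therefore avoids the negative $y$-axis, so $\theta\in(-\pi/2,3\pi/2)$ along it. We conclude that $|\psi|\le2\pi$ wherever $r>1$.

The asserted inequality therefore holds on $\{r=2\}$. It also holds initially, and in the limit at both ends. By (3),
$$(\partial_t-\partial_s^2)\,e^{t-r}=e^{t-r}\,(1+1/r)\sin^2\omega\ge0.$$
The maximum principle on $\{r\ge2\}$ completes the proof. ∎

Now let $\beta\le\frac1{100}$. Let $\tilde\gamma_0$ be a $\beta$-curve that follows the two rays in $\{r\ge3\}$ and joins them anticlockwise within $\{2\le r\le3\}$, with monotone polar angle. It satisfies (1) with $A_-=9\pi$ and $A_+=0$. Its left region $\tilde U_0$ contains $W\cup\{r<2\}$, and hence contains $\gamma_0+i/2$. By avoidance, $\gamma(\cdot,t)+i/2$ lies in $\tilde U_t$ for all $t$.

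Apply Lemma 6 to $\tilde\gamma$ at time $t=60>18\pi$. It gives
$$|\tilde\gamma|^2\ge\frac{84\pi}\beta-360\ge\frac{81}\beta.$$
At the point of $\tilde\gamma$ closest to the origin we have $\omega=\pi/2$, so the origin is not in $\tilde U_{60}$. Therefore
$$|\gamma(\cdot,60)|\ge\frac9{\sqrt\beta}-\frac12\ge\frac7{\sqrt\beta}+2 .$$
By Lemma 8 and $\beta\le\frac1{100}$,
$$|\psi(\cdot,60)|\le\alpha+2\pi e^{60-7/\sqrt\beta}<\alpha+\frac\beta2=\frac\pi2 .$$
The maximum principle for $\psi$ preserves this bound, so the flow is a graph for all $t\ge60$. This completes the proof of Theorem 4. ∎
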